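\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Asynchronous Rumor Spreading in Dynamic Networks\\ without Diligence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study asynchronous push-pull rumor spreading in a dynamic network $\G=\{G^{(t)}\}_{t\ge0}$ on $n$ nodes. Pourmiri and Mans showed that all nodes are informed, with high probability, once $\sum_t\Phi(G^{(t)})\rho(G^{(t)})\ge C\log n$, where $\Phi$ is the conductance and $\rho$ is the diligence. For every sequence of graphs fixed in advance, we show that $\Phi\rho$ can be replaced by
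\[
\max\Big\{\Phi\rho,\ \frac{\lceil\Phi\rceil}{n},\ \frac{\alpha}{\log n},\ \frac{\sqrt{\Phi/n}}{\log n}\Big\},
\]
where $\alpha$ is the vertex expansion. No assumption on the degrees is needed. The spread time in connected dynamic networks thus drops from $O(n^2)$ to $O(n\log n)$, and it is $O(\log^2n/\alpha)$ under vertex expansion $\alpha$. Both bounds are attained by static graphs. In terms of conductance and diligence, the worst-case spread time is $\min\{1/(\Phi\rho),\sqrt{n/\Phi},n\}$ up to logarithmic factors, for all $\rho$ and all $\Phi\le1/(100\log n)$.

We also show that the improvement fails if the graphs may react to the rumor, and that the vertex expansion bound fails for the synchronous algorithm.
\end{abstract}

\section{Introduction}

In randomized rumor spreading \cite{DGH87}, nodes repeatedly call random neighbors, and after a call both parties know the rumor if either knew it before. In the asynchronous version of Boyd et al.~\cite{BGPS06}, every node makes its calls at the points of its own Poisson process of rate $1$. The \emph{spread time} is the time by which a rumor started at one node has reached all $n$ nodes with high probability.\footnote{With high probability (w.h.p.) means with probability at least $1-n^{-c}$, for any prescribed constant $c>1$ and all large $n$. Other constants may depend on $c$.}

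A \emph{dynamic network} is a sequence $\G=\{G^{(t)}\}_{t\ge0}$ of simple graphs on a common node set $V$, where $G^{(t)}$ is in force during $[t,t+1)$. The network is \emph{oblivious} if the sequence is fixed in advance. It is \emph{adaptive} if $G^{(t)}$ may depend on the set of nodes informed at time $t$. By conditioning, bounds for oblivious networks apply to any random evolution that is independent of the calls.

Let $d_u$ be the degree of $u$ and let $\vol(S)=\sum_{u\in S}d_u$. Let $e(A,B)$ count the adjacent pairs in $A\times B$, and let $\partial S$ be the set of nodes outside $S$ with a neighbor in $S$. The conductance, the vertex expansion and the diligence of a connected graph are
\begin{gather*}
\Phi(G)=\min_{0<\vol(S)\le\vol(V)/2}\frac{e(S,\overline S)}{\vol(S)},\qquad
\alpha(G)=\min_{0<|S|\le n/2}\frac{|\partial S|}{|S|},\\
\rho(G)=\min_{0<\vol(S)\le\vol(V)/2}\ \min_{u\in S,\,v\notin S,\,u\sim v}\frac{\vol(S)/|S|}{\min\{d_u,d_v\}}.
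\end{gather*}
All three are $0$ for a disconnected graph. Our starting point is the following result.

\begin{theorem}[Pourmiri and Mans {\cite[Theorem 1.1]{PM20}}]\label{thm:PM}
For every $c>1$ there is a constant $C$ such that, if $\sum_{t<T}\Phi(G^{(t)})\rho(G^{(t)})\ge C\log n$, then all nodes are informed by time $T$ with probability at least $1-n^{-c}$.
\end{theorem}

The same paper bounds the spread time by $O(n^2)$ when every graph is connected. It gives networks on which these bounds are nearly or exactly attained, but those networks are adaptive. We show that fixed sequences obey much stronger bounds.

\subsection{Our Contribution}

For an $n$-node graph $G$, define
\[
\psi(G)=\max\Big\{\Phi(G)\rho(G),\ \frac{\lceil\Phi(G)\rceil}{n},\ \frac{\alpha(G)}{\log n},\ \frac{\sqrt{\Phi(G)/n}}{\log n}\Big\}.
\]
Here $\lceil\Phi(G)\rceil$ is $1$ if $G$ is connected and $0$ otherwise.

\begin{theorem}\label{thm:main}
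For every $c>1$ there is a constant $C$ such that the following holds for all large $n$, every oblivious $n$-node network $\G$ and every source. If
\[
\sum_{t<T}\psi(G^{(t)})\ge C\log n,
\]
then all nodes are informed by time $T$ with probability at least $1-n^{-c}$.
\end{theorem}

The first term of $\psi$ is that of Theorem~\ref{thm:PM}. The other three are the contribution of this paper, and they do not involve the diligence.

\begin{cor}\label{cor:main}
The spread time in an oblivious network is
\begin{enumerate}
\item[(i)] $O(n\log n)$, if every graph is connected;
\item[(ii)] $O(\log^2n/\alpha)$, if every graph has vertex expansion at least $\alpha>0$;
\item[(iii)] $O\big(\min\{\log n/(\phi\rho),\ \sqrt{n/\phi}\,\log^2n,\ n\log n\}\big)$, if every graph has conductance at least $\phi>0$ and diligence at least $\rho>0$.
\end{enumerate}
\end{cor}

For example, with constant conductance and no information on the diligence, Theorem~\ref{thm:PM} gives $O(n\log n)$, while (iii) gives $O(\sqrt n\log^2n)$. Part (i) is optimal, since the static double star has spread time $\Theta(n\log n)$ \cite{ACMW15}. The next theorem shows that (iii) is optimal up to a factor $O(\log^3n)$ for $\phi\le1/(100\log n)$. It also shows that (ii) is optimal up to a constant for $\alpha\ge n^{\varepsilon-1}$.

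\begin{theorem}\label{thm:lower}
(i) Let $0<\phi\le1/(100\log n)$ and $0<\rho\le1$. There is an oblivious network whose graphs have conductance $\Omega(\phi)$ and diligence $\Omega(\rho)$, and whose spread time is
\[
\Omega\big(\min\{1/(\phi\rho),\ \sqrt{n/\phi},\ n\}/\log n\big).
\]
(ii) For every integer $\ell\ge1$ and every large even $q$, there is a static graph with $\Theta(\ell q^2)$ nodes, vertex expansion $\Omega(1/\ell)$ and spread time $\Omega(\ell\log^2q)$.
\end{theorem}

Obliviousness cannot be dropped. For adaptive networks, the bound of Theorem~\ref{thm:PM} is tight up to a constant over almost the whole range of both parameters. In \cite{PM20}, tightness was shown up to a factor $o(\log^2n)$, for a one-parameter family with $\rho\ge1/\sqrt n$.

\begin{theorem}\label{thm:adaptive}
Fix $\varepsilon\in(0,1)$, and let $n^{\varepsilon-1}\le\phi\le1/10$ and $n^{\varepsilon-1}\le\rho\le1$. There is an adaptive network whose graphs have conductance $\Omega(\phi)$ and diligence $\Omega(\rho)$, and whose spread time is $\Omega(\log n/(\phi\rho))$.
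\end{theorem}

Asynchrony cannot be dropped either.

\begin{theorem}\label{thm:sync}
There is an oblivious network whose graphs have vertex expansion $\Omega(1)$, and on which synchronous push-pull needs $\Omega(n^{1/5})$ rounds with probability $1-o(1)$.
\end{theorem}

The proof of Theorem~\ref{thm:main} rests on a cancellation. An uninformed node $v$ may pull from an informed neighbor at rate only $1/d_v$. An entropy argument shows that, for all but $O(n\log n)$ pairs $(v,t)$, informing $v$ at time $t$ would make the rumor arrive earlier at $\Omega(d_v)$ nodes. For each node, the total rate of such missed opportunities is $O(\log n)$. The degrees cancel, and the boundary of the informed set has total size $O(n\log n)$ over time. This handles connected networks and large informed sets. To handle small informed sets, we follow the rumors of all sources at once.

\subsection{Related works}

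For static connected graphs, Acan et al.~\cite{ACMW15} proved the bound $O(n\log n)$. Giakkoupis \cite{G14} proved that synchronous push-pull takes $O(\log n\log\Delta/\alpha)$ rounds on static graphs of maximum degree $\Delta$, matching a lower bound of Giakkoupis and Sauerwald \cite{GS12}. His proof also charges time to the boundary of the informed set, but it uses the fact that this boundary persists.

The closest work besides \cite{PM20} is by Giakkoupis, Sauerwald and Stauffer \cite{GSS14}, on the synchronous algorithm in dynamic networks. They proved a conductance bound for networks whose degrees vary little. They also separated the two kinds of network: with high vertex expansion, adaptive regular networks can be slow, while oblivious \emph{regular} networks nearly satisfy the static bound. Corollary~\ref{cor:main}(ii) shows that the asynchronous algorithm needs no regularity, and Theorem~\ref{thm:sync} shows that the synchronous one needs some such assumption. Mans and Pourmiri \cite{MP21} later analyzed the asynchronous algorithm by differential equations, with an application to geometric mobile networks. We know of no earlier subquadratic bound for general connected oblivious networks.

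Several of our tools are borrowed. Time reversal is standard in rumor spreading \cite{ACMW15,G14}. We use the averaging process of \cite{BGPS06}, for which entropy is a known potential \cite{AL12}. Splitting the calls into two independent batches is the classical sprinkling method. Proposition~\ref{prop:exposure} is similar in spirit to the bound of Holm et al.~\cite{HKTZZ19} on the edges between components of a random $k$-out subgraph.

We leave two refinements open: the logarithmic gap in Corollary~\ref{cor:main}(iii), and whether $\log^2n$ in (ii) can be replaced by $\log n\log\Delta$.

\paragraph{Outline} Section~\ref{sec:prelim} sets up the model. Sections~\ref{sec:conn}, \ref{sec:vertex} and \ref{sec:cond} treat the three new terms of $\psi$, and Section~\ref{sec:cond} ends with the proof of Theorem~\ref{thm:main}. Section~\ref{sec:tight} proves Theorems~\ref{thm:lower} and \ref{thm:adaptive}, and Section~\ref{sec:sync} proves Theorem~\ref{thm:sync}.

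\section{Notations and Preliminaries}\label{sec:prelim}

Logarithms are natural. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that depends only on $c$. \emph{Round} $t$ is the interval $[t,t+1)$, and we set $t^-=t+\frac14$ and $t^+=t+\frac34$. In statements about round $t$, degrees and neighbors refer to $G^{(t)}$, as does a subscript $t$ on a graph parameter. The calls along an edge $\{u,v\}$ form a Poisson process of rate $w_t(u,v)=1/d_u+1/d_v$, independently over the edges. We put $w_t(u,v)=0$ for non-edges, and $w_t(A,B)=\sum_{u\in A,v\in B}w_t(u,v)$.

Ignoring calls can only delay the rumor. In particular, we may delete rounds. \emph{In Sections~\ref{sec:conn}--\ref{sec:cond}, the network is a fixed sequence of $T\le n^2$ connected graphs, and the process is slowed down as follows.}

Let $r=\lceil n/8\rceil$. With probability $1-\e^{-\Omega(n)}$, the first and the last quarter of every round each contain at least $r$ calls. We condition on this event and keep only the first $r$ calls of each such quarter. These calls are \emph{red}. We divide the quarter into $r$ equal \emph{slots} and move the red calls, in order, to the midpoints of the slots. The calls in the intervals $[t^-,t^+]$ are unchanged and are \emph{blue}. The red calls are independent of each other and of the blue calls. Each consists of a uniform caller and a uniform neighbor of that caller.

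In these sections a \emph{time} is a multiple of $1/(4r)$ in $[0,T]$. For times $s\le s'$, let $R_{s,s'}(A)$ be the set of nodes informed at $s'$ if exactly $A$ is informed at $s$. Thus $R_{s,s'}(A)=\bigcup_{x\in A}R_{s,s'}(x)$. Reflecting $[0,T]$ yields the same model for the reversed sequence of graphs, and it reverses every chain of calls.

\begin{definition}
A \emph{front} is a family of sets $(F_s)$, indexed by times, such that $R_{s,s'}(F_s)\subseteq F_{s'}$ whenever $s\le s'$. We write $U_s=V\setminus F_s$.
\end{definition}

A front may depend on all the calls, and it may gain nodes spontaneously. If $(F_s)$ is a front, then $(U_{T-s})$ is a front of the reflected process.

\begin{definition}
The \emph{backward cone} of a node $z$ and a time $s$ is the sequence $(B_t)_{t<T}$, where $B_t$ is the set of nodes that reach $z$ by a possibly empty chain of red calls in $[t^+,s]$. The \emph{forward cone} is the sequence $(A_t)_{t<T}$, where $A_t$ is the set of nodes reached from $z$ by such a chain in $[s,t^-]$. We set $B_t=\emptyset$ if $s<t^+$, and $A_t=\emptyset$ if $s>t^-$.
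\end{definition}

For any front, $z\in U_s$ implies $B_t\subseteq U_{t^+}$ for all $t$, and $z\in F_s$ implies $A_t\subseteq F_{t^-}$ for all $t$.

\begin{lem}\label{lem:mart}
Let $Y_1,\dots,Y_m\in[0,2]$ be adapted to a filtration, and let $\mu_i$ be the conditional mean of $Y_i$ given the past. Then $\Pr{\sum_i\mu_i\ge3\sum_iY_i+3x}\le\e^{-x}$.
\end{lem}
\begin{proof}
Since $\e^{-y}\le1-y/3$ on $[0,2]$, the process $\exp\big(\sum_{i\le j}(\mu_i/3-Y_i)\big)$ is a supermartingale. Apply Markov's inequality.
\end{proof}

For disjoint sets $A,B$, the following quantity counts edges and weighted paths of length two:
\[
\kappa(A,B)=e(A,B)+\sum_{y\in V}\frac{e(A,y)\,e(y,B)}{d_y}.
\]

\begin{lem}\label{lem:cut}
Let $A,B,W$ partition the nodes of a connected graph, and let $k=\min\{|A|,|B|\}$. Then $\alpha k\le|W|+\kappa(A,B)$ and $\Phi k\le2|W|^2+3\kappa(A,B)$.
\end{lem}
\begin{proof}
The smaller of $A$ and $B$ has at most $|W|+e(A,B)$ boundary nodes, which gives the first bound.

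For $y\in W$ let $a_y=e(A,y)$ and $b_y=e(y,B)$. Add $y$ to $A$ if $a_y\ge b_y$, and to $B$ otherwise. Both sides of the resulting cut have volume at least $k$, so
\[
\Phi k\le e(A,B)+|W|^2+\sum_{y\in W}\min\{a_y,b_y\}.
\]
The nodes with $\max\{a_y,b_y\}\le|W|$ contribute at most $|W|^2$ to the sum. Every other node has $d_y\le3\max\{a_y,b_y\}$, and hence $\min\{a_y,b_y\}\le3a_yb_y/d_y$.
\end{proof}

\section{The Spread Time in Connected Dynamic Networks}\label{sec:conn}

We begin with two lemmas that are used in all three upper bounds. The first says that an uninformed node $v$ usually lies in $\Omega(d_v)$ backward cones that avoid the front.

\begin{lem}\label{lem:weights}
W.h.p.\ the following holds for all fronts simultaneously. There are sets $U_t^*\subseteq U_{t+1}$, a backward cone $(B_t^z)_t$ with $B^z_t\subseteq U_{t^+}$ for each $z\in U_0$, and weights $\pi_t(v,z)\ge0$ for $v\in U_t^*$ and $z\in U_0$, such that:
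\begin{enumerate}
\item[(a)] $\sum_{t<T}|U_t\setminus U_t^*|\lesssim|U_0|\log n$;
\item[(b)] $\pi_t(v,z)\le\frac4{d_v}\mathbf 1[v\in B_t^z]$, \ $\frac12\le\sum_z\pi_t(v,z)\le1$, \ and \ $\sum_v\pi_t(v,z)\le1$;
\item[(c)] every $v\in U_t^*$ has fewer than $d_v/4$ neighbors in $F_{t^+}$.
\end{enumerate}
\end{lem}
\begin{proof}
Number the red calls of the last quarters $1,\dots,m$ in order of time, where $m=rT$. Let $s_i$ be the end of the slot of call $i$, and let $s_0=0$. Fix deterministic sets $V^0\supseteq V^1\supseteq\dots\supseteq V^m$, and let $k=|V^0|\ge1$.

\emph{Backward averaging.} Reveal the calls in the order $m,m-1,\dots,1$. We define doubly stochastic matrices $P_i$ on $V^i\times V^i$, where $P_i$ depends only on the calls after call $i$. Let $P_m$ be the identity. To obtain $P_{i-1}$ from $P_i$, first check whether both ends of call $i$ lie in $V^i$, and if so replace both of their rows by the average of the two. Then add an identity block on $V^{i-1}\setminus V^i$.

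Let $\sigma(z)=\max\{i:z\in V^i\}$. By induction, if $P_i(v,z)>0$, then $v$ reaches $z$ by red calls in $[s_i,s_{\sigma(z)}]$.

If call $i$ has both ends in $V^i$, let $Y_i$ be the increase in the sum of the row entropies caused by the averaging. Let $Y_i=1$ if it has exactly one end in $V^i$, and $Y_i=0$ if it has none. Averaging rows $p$ and $p'$ increases the entropy by
\[
\sum_z\Big(p_z\log\frac{2p_z}{p_z+p'_z}+p'_z\log\frac{2p'_z}{p_z+p'_z}\Big)\le2\log2 .
\]
Every summand is nonnegative. If $p'_z\le p_z/2$, the summand is at least $p_z/12$, because $\log\frac2{1+x}+x\log\frac{2x}{1+x}$ decreases on $[0,1]$ and exceeds $\frac1{12}$ at $x=\frac12$.

For $v\in V^i$, take degrees in the graph of call $i$, and set $\eta_i(v)=1$ if at least $d_v/4$ neighbors of $v$ lie outside $V^i$. Otherwise let $\eta_i(v)$ be the sum of those entries $P_i(v,z)$ that exceed $4/d_v$. We claim that, given $P_i$ and given that $v$ is the caller, $Y_i$ has mean at least $\eta_i(v)/24$.

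In the first case the mean is at least $1/4$. In the second case, if $v$ calls $u$, then
\[
Y_i\ge\frac1{12}\sum_{z:\,P_i(v,z)>4/d_v}P_i(v,z)\,\mathbf 1\big[u\notin V^i\text{ or }P_i(u,z)\le2/d_v\big].
\]
Column $z$ sums to $1$, so its indicator vanishes for fewer than $d_v/2$ nodes $u$. The claim follows.

By Lemma~\ref{lem:mart}, with probability at least $1-n^{-(c+5)k}$,
\begin{equation}\label{eq:eta}
\frac1n\sum_{i=1}^m\sum_{v\in V^i}\eta_i(v)\lesssim\sum_{i=1}^mY_i+k\log n .
\end{equation}
There are at most $(n(m+1))^k\le n^{4k}$ sequences $(V^i)$ with $|V^0|=k$. Hence w.h.p.\ \eqref{eq:eta} holds for all sequences and all $k$.

\emph{Application to a front.} Given a front with $U_0\ne\emptyset$, take $V^i=U_{s_i}$. The total entropy is at most $k\log n$, and adding identity blocks does not change it. If call $i$ has exactly one end in $V^i$, then by the definition of a front its other end was outside the front when the slot began. That end therefore joins the front during this slot, which happens at most $k$ times. So $\sum_iY_i\le k\log n+k$.

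Let $(B^z_t)$ be the backward cone of $z$ and $s_{\sigma(z)}$. With $i$ ranging over the $r$ numbered calls of round $t$, and with undefined entries read as $0$, set
\[
U_t^*=\Big\{v\in U_{t+1}:\frac1r\sum_i\eta_i(v)\le\frac12\Big\},\qquad
\pi_t(v,z)=\frac1r\sum_iP_i(v,z)\,\mathbf 1[P_i(v,z)\le4/d_v].
\]
For these $i$ we have $U_{t+1}\subseteq V^i\subseteq U_{t^+}$. Part (a) follows from \eqref{eq:eta} and $\sum_t|U_t\setminus U_{t+1}|\le k$. The truncation removes mass at most $\eta_i(v)$ from row $v$ of $P_i$, so (b) follows from the properties of $P_i$. Finally, each $v\in U^*_t$ has $\eta_i(v)<1$ for some $i$, which gives (c).
\end{proof}

The second lemma says that a front cannot stay in close contact with a cone that it avoids. We measure contact by
\[
h_t(A,B)=w_t(A,B)+\sum_{y\in V}\min\{1,w_t(A,y)\}\min\{1,w_t(y,B)\}.
\]
Fix a set $I\subseteq V$. The following sequences of sets, indexed by $t<T$, are called \emph{elementary}:
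\begin{itemize}
\item all forward and backward cones;
\item the sequence $(R_{0,t}(I))_t$;
\item for each node $x$ and round $a$, the sequence equal to $\emptyset$ for $t<a$ and to $R_{0,t^-}(x)$ for $t\ge a$.
\end{itemize}
They are indexed by a deterministic set of size at most $n^5$.

\begin{lem}\label{lem:hazard}
W.h.p.\ the following holds for all $k\ge0$. Suppose that $(A_t)$ and $(B_t)$ are termwise unions of elementary sequences, $k$ in total, and that some front satisfies $A_t\subseteq F_{t^-}$ and $B_t\subseteq U_{t^+}$ for all $t$. Then $\sum_{t<T}h_t(A_t,B_t)\lesssim k\log n$.
\end{lem}
\begin{proof}
Fix the indices of the sequences, with $k\ge1$. Let $\mathcal H_t$ be generated by all red calls and by the blue calls before round $t$. Then $A_t$ and $B_t$ are $\mathcal H_t$-measurable. Since the network is oblivious, the blue calls of round $t$ are independent of $\mathcal H_t$. Let $\mathcal E_t$ be the event $R_{t^-,t^+}(A_t)\cap B_t=\emptyset$. We claim that
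\begin{equation}\label{eq:haz}
\Pr{\mathcal E_t\mid\mathcal H_t}\le\exp(-h_t(A_t,B_t)/25).
\end{equation}

We may assume that $A_t$ and $B_t$ are disjoint. There is no blue call between them with probability $\e^{-w_t(A_t,B_t)/2}$. A node $y\notin A_t\cup B_t$ violates $\mathcal E_t$ if it has a call with $A_t$ in the second quarter and a call with $B_t$ in the third. Since $1-\e^{-x/4}\ge\min\{1,x\}/5$, this has probability at least $1/25$ times the term of $y$ in $h_t$. These events involve disjoint sets of edges, so they are independent. The terms of the nodes $y\in A_t\cup B_t$ sum to at most $2w_t(A_t,B_t)$. This proves \eqref{eq:haz}.

It follows that $\prod_{p<t}\mathbf 1[\mathcal E_p]\,\e^{h_p(A_p,B_p)/25}$ is a supermartingale. So the probability that all $\mathcal E_t$ occur and $\sum_th_t(A_t,B_t)\ge25(c+7)k\log n$ is at most $n^{-(c+7)k}$. Take a union bound over $k$ and over the at most $(2n^5)^k$ choices of sequences. A front as in the statement forces every $\mathcal E_t$ to occur.
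\end{proof}

\begin{prop}\label{prop:exposure}
Fix $I\subseteq V$ and let $F_s=R_{0,s}(I)$. With $U^*_t$ as in Lemma~\ref{lem:weights}, put $g_t=|U_t\setminus U_t^*|+\kappa_t(F_t,U_t^*)$. Then w.h.p.\ $\sum_{t<T}g_t\lesssim|U_0|\log n$.
\end{prop}
\begin{proof}
Let $p_t(y,z)$ be the sum of $\pi_t(v,z)$ over the neighbors $v$ of $y$ in $U^*_t$. By Lemma~\ref{lem:weights}(b),
\[
\min\{1,w_t(y,B_t^z)\}\ge p_t(y,z)/4\qquad\text{and}\qquad\sum_zp_t(y,z)\ge e_t(y,U_t^*)/2 .
\]
Also $\min\{1,w_t(F_t,y)\}\ge e_t(F_t,y)/d_y$. Therefore
\[
\sum_{z\in U_0}h_t(F_t,B^z_t)\ge\kappa_t(F_t,U_t^*)/8 .
\]
Sum over $t$, apply Lemma~\ref{lem:hazard} with $k=2$ for each $z$, and add Lemma~\ref{lem:weights}(a).
\end{proof}

Let $\gamma_t=\max\{\alpha_t,\sqrt{\Phi_t/n}\}$, and note that $\gamma_t\le2$.

\begin{cor}\label{cor:finish}
For a large enough constant $C$ and any fixed nonempty $I\subseteq V$, we have $R_{0,T}(I)=V$ w.h.p.\ in each of the following cases:
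\begin{enumerate}
\item[(i)] $T\ge Cn\log n$;
\item[(ii)] $|I|\ge n/20$ and $\sum_{t<T}\gamma_t\ge C\log^2n$.
\end{enumerate}
\end{cor}
\begin{proof}
While $U_t\neq\emptyset$, some edge joins $F_t$ to $U_t$, and so $g_t\ge1$. This proves (i).

For (ii), we first show that $g_t\ge\gamma_t|U_t|/20$. This is clear if $|U_t^*|\le|U_t|/2$. Otherwise apply Lemma~\ref{lem:cut} to $F_t$, $U^*_t$ and $U_t\setminus U_t^*$, for which $k\ge|U_t|/20$. It gives $\alpha_t|U_t|\le20g_t$ and, since $g_t\ge1$, also $\Phi_t|U_t|\le100g_t^2$. The latter implies $g_t\ge|U_t|\sqrt{\Phi_t/n}/10$.

Now restart Proposition~\ref{prop:exposure} at each integer time $a$, conditionally on $F_a$. For some constant $C'$, w.h.p.\ we have $\sum_{a\le t<T}\gamma_t|U_t|\le C'|U_a|\log n$ for all $a$. Hence $|U_b|\le|U_a|/2$ whenever $\sum_{a\le t<b}\gamma_t\ge2C'\log n$. After $O(\log n)$ such intervals no uninformed node remains.
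\end{proof}

\section{The Spread Time in Terms of Vertex Expansion}\label{sec:vertex}

Corollary~\ref{cor:finish}(ii) needs a linear number of informed nodes. Call a node $x$ \emph{slow} if $|R_{0,T}(x)|<n/20$. In this section we prove the following.

\begin{prop}\label{prop:vertex}
If $\sum_{t<T}\alpha_t\ge C\log^2n$ for a large enough constant $C$, then w.h.p.\ fewer than $n/2$ nodes are slow.
\end{prop}

We first show that a node which has heard some rumor usually has many neighbors that share a single rumor. For $X\subseteq V$, let $L_t(X)$ be the set of nodes $u\in R_{0,t^-}(X)$ such that each set $R_{0,t^-}(x)$, $x\in X$, contains fewer than half of the neighbors of $u$ in $G^{(t)}$.

\begin{lem}\label{lem:popular}
W.h.p.\ $\sum_{t<T}|L_t(X)|\lesssim n\log n$ for all $X\subseteq V$.
\end{lem}
\begin{proof}
Fix $X$, and let $K(u)$ be the current set of nodes $x\in X$ whose rumor has reached $u$. Suppose that the $i$-th red call of the first quarters goes from $u$ to $v$. Using the sets just before this call, put
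\[
Y_i=\frac{|K(u)\setminus K(v)|}{1+|K(u)|}\le\frac{|K(u)\triangle K(v)|}{1+|K(u)\cup K(v)|}.
\]
Since $\log(a/b)\ge(a-b)/a$, the call increases $\sum_y\log(1+|K(y)|)$ by at least the right-hand side. This sum never decreases, so $\sum_iY_i\le n\log(n+1)$.

Let $u\in L_t(X)\cap R_{0,t}(X)$. Throughout the first quarter of round $t$, the set $K(u)$ is nonempty, and each of its members is missing at more than half of the neighbors of $u$. So a call made by $u$ in this quarter has expected $Y_i$ at least $1/4$. Thus each of the $r$ calls of the quarter has conditional mean $\mu_i\ge|L_t(X)\cap R_{0,t}(X)|/(4n)$.

Lemma~\ref{lem:mart} now gives $\sum_t|L_t(X)\cap R_{0,t}(X)|\lesssim n\log n$ with probability at least $1-\e^{-n}$. The sets $R_{0,t^-}(X)\setminus R_{0,t}(X)$ are disjoint, so they add at most $n$ to the sum. Take a union bound over the $2^n$ sets $X$.
\end{proof}

We will also sample cones. Fix the calls, a front, and the objects of Lemma~\ref{lem:weights}. For $q\in(0,1]$, let $Q$ contain each $z\in U_0$ independently with probability $q$, and put $\mathcal B^q_t=\bigcup_{z\in Q}B^z_t$. By part (b), each $v\in U_t^*$ lies in at least $d_v/8$ of the sets $B_t^z$. Hence
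\begin{equation}\label{eq:sample}
\Pr{v\in\mathcal B^q_t}\ge1-\e^{-qd_v/8}\ge\min\{1,qd_v\}/10 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:vertex}]
Fix calls for which Lemmas~\ref{lem:weights}, \ref{lem:hazard} and \ref{lem:popular} hold. Suppose that the set $X$ of slow nodes has size at least $n/2$. We show that $\sum_t\alpha_t\lesssim\log^2n$.

\emph{One front for each degree scale.} Let $\theta=n/20$, and let $J$ be the least integer with $2^J\ge\theta$. We maintain subsets $S^0\supseteq\dots\supseteq S^J$ of $X$, initially empty. At each time $t^-$ we run the following loop for $j=J,J-1,\dots,0$.
\begin{quote}
While $|R_{0,t^-}(S^j)|<\theta$ and some $x\in X$ satisfies $|R_{0,t^-}(x)\setminus R_{0,t^-}(S^j)|\ge2^j$, insert such an $x$ into $S^j,S^{j-1},\dots,S^0$.
\end{quote}
Let $F^j_s=R_{0,s}(S^j)$, where $S^j$ is taken at time $s$, after any update. These are nested fronts. Let $U^j_s$ be their complements, and let $U^{j*}_t$ be the sets given by Lemma~\ref{lem:weights}.

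The nodes of $X$ are slow, so loop $J$ never inserts a node. Over the whole process, loop $j<J$ inserts at most $\theta/2^j+1\le2\theta/2^j$ nodes. Therefore $|S^j|\le4\theta/2^j$ at all times.

\emph{Each front has little boundary at its own scale.} Let $D^j_t$ be the set of nodes $v\in U_t^{j*}$ that have a neighbor $u\in F^j_{t^-}$ with $d_u\le2^{j+3}$. Sample the cones of the $j$-th front with $q=2^{-j}$. For such $u$ and $v$ we have $w_t(u,v)\ge q/8+1/d_v$, and \eqref{eq:sample} gives $w_t(u,v)\Pr{v\in\mathcal B^q_t}\ge q/80$. The sequence $(F^j_{t^-})_t$ is a union of at most $4\theta q$ elementary sequences. Apply Lemma~\ref{lem:hazard} to every outcome of the sample and take expectations:
\[
\frac q{80}\sum_t|D^j_t|\le\Ex{\sum_th_t(F^j_{t^-},\mathcal B^q_t)}\lesssim qn\log n .
\]
Put $W_t=L_t(X)\cup\bigcup_{j\le J}(U^j_t\setminus U^{j*}_t)$ and $D_t=\bigcup_{j\le J}D^j_t$. Since $J\lesssim\log n$, the last bound and Lemmas~\ref{lem:weights}(a) and \ref{lem:popular} give
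\begin{equation}\label{eq:budget}
\sum_t(|W_t|+|D_t|)\lesssim n\log^2n .
\end{equation}

\emph{Every round has a balanced cut with boundary in $W_t\cup D_t$.} Fix $t$. We have $|F^0_{t^-}|\ge\theta$, since otherwise loop $0$ would have ended with $X\subseteq F^0_{t^-}$. Let $i<J$ be the largest index with $|F^i_{t^-}|\ge\theta$, and write $F=F^i_{t^-}$. By the stopping rule,
\begin{equation}\label{eq:saturated}
|R_{0,t^-}(x)\setminus F^j_{t^-}|<2^j\qquad\text{for all }x\in X\text{ and }j>i.
\end{equation}
In particular, $|F|\le|F^{i+1}_{t^-}|+2^{i+1}|S^i|\le9\theta\le n/2$.

Let $u\in F\setminus W_t$, and let $j$ be the largest index with $u\in F^j_{t^-}$, so that $i\le j<J$. Since $u\notin F^{j+1}_{t^-}\cup W_t$, we have $u\in U_t^{(j+1)*}$. By Lemma~\ref{lem:weights}(c), fewer than $d_u/4$ neighbors of $u$ lie in $F^{j+1}_{t^-}$. Since $u\notin L_t(X)$, some set $R_{0,t^-}(x)$ with $x\in X$ contains at least $d_u/2$ of its neighbors. Now \eqref{eq:saturated} gives $d_u/4<2^{j+1}$.

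Any neighbor of $u$ outside $F\cup W_t$ lies outside $F^j_{t^-}\cup W_t$. It is therefore in $U^{j*}_t$, and hence in $D^j_t$. We have shown that $\partial(F\setminus W_t)\subseteq W_t\cup D_t$.

Either $|W_t|\ge\theta/2$, or $\theta/2\le|F\setminus W_t|\le n/2$. In both cases $|W_t|+|D_t|\ge\alpha_t\theta/4$. Summing over $t$ and using \eqref{eq:budget} completes the proof.
\end{proof}

\section{The Spread Time in Terms of Conductance}\label{sec:cond}

\begin{prop}\label{prop:cond}
Suppose that $\Phi_t\ge(\log^2n)/n$ for all $t$, and that $\sum_{t<T}\sqrt{\Phi_t/n}\ge C\log^2n$ for a large enough constant $C$. Then w.h.p.\ fewer than $n/2$ nodes are slow.
\end{prop}

The proof uses a version of Proposition~\ref{prop:exposure} that holds for all fronts at once.

\begin{lem}\label{lem:all}
W.h.p.\ every front admits sets $F^*_t\subseteq F_t$ and $U^*_t\subseteq U_t$ such that, with $W_t=V\setminus(F_t^*\cup U^*_t)$,
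\[
\sum_{t<T}|W_t|\lesssim n\log n\qquad\text{and}\qquad\sum_{t<T}\kappa_t(F^*_t,U^*_t)\lesssim n\log^2n .
\]
\end{lem}
\begin{proof}
Fix calls for which Lemma~\ref{lem:hazard} holds, and for which Lemma~\ref{lem:weights} holds in both directions of time. Given a front, Lemma~\ref{lem:weights} provides the sets $U_t^*$. Its reflection provides sets $F_t^*\subseteq F_t$ with $\sum_t|F_{t+1}\setminus F^*_t|\lesssim n\log n$, together with forward cones inside $F_{t^-}$ and weights that satisfy (b). The first bound follows.

Let $\mathcal Q=\{2^{-j}:0\le j\le\log_2n\}$. For $q\in\mathcal Q$ let $\mathcal B_t^q$ be as in \eqref{eq:sample}, and define $\mathcal A_t^q$ in the same way from an independent sample of the forward cones. All expectations below are over these samples. Lemma~\ref{lem:hazard} gives $\sum_t\Ex{h_t(\mathcal A_t^q,\mathcal B_t^q)}\lesssim qn\log n$. So it suffices to show, for each $t$, that
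\begin{equation}\label{eq:kappa}
\kappa_t(F_t^*,U_t^*)\lesssim\sum_{q\in\mathcal Q}\frac1q\,\Ex{h_t(\mathcal A_t^q,\mathcal B_t^q)} .
\end{equation}
We compare the two sides term by term.

\emph{Edges.} Let $u\in F^*_t$ and $v\in U_t^*$ be adjacent. Choose $q\in\mathcal Q$ with $1\le q\min\{d_u,d_v\}<2$. Then $w_t(u,v)\ge q/2$. By \eqref{eq:sample} and its reflection, $u\in\mathcal A^q_t$ and $v\in\mathcal B^q_t$ with probability at least $1/100$. So the edge contributes at least $1/200$ to the right-hand side of \eqref{eq:kappa}.

\emph{Paths of length two.} Fix a node $y$ with $a=e_t(F^*_t,y)\ge1$ and $b=e_t(y,U^*_t)\ge1$. Define the nondecreasing functions
\[
f_1(q)=\Ex{\min\{1,w_t(\mathcal A^q_t,y)\}},\qquad f_2(q)=\Ex{\min\{1,w_t(y,\mathcal B^q_t)\}}.
\]
We claim that there are $q_1,q_2\in\mathcal Q$ with
\begin{equation}\label{eq:hub}
f_1(q_1)\gtrsim a\max\{q_1,1/d_y\},\qquad f_2(q_2)\gtrsim b\max\{q_2,1/d_y\}.
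\end{equation}
Then $q=\max\{q_1,q_2\}$ satisfies $f_1(q)f_2(q)/q\gtrsim ab/d_y$, which proves \eqref{eq:kappa}. By symmetry it suffices to find $q_2$.

Let $N$ be the set of the $b$ neighbors of $y$ in $U^*_t$, and let $\delta$ be a median of their degrees. Choose $q\in\mathcal Q$ with $1\le q\max\{b,\delta\}<2$, and let $Q$ be the sample defining $\mathcal B^q_t$. Put
\[
Z=\sum_{v\in N,\ d_v\le\delta}\frac1{d_v}\min\Big\{1,\ \frac{d_v}4\sum_{z\in Q}\pi_t(v,z)\Big\}\le w_t(y,\mathcal B_t^q).
\]
Independent variables $\xi_z\in[0,1]$ satisfy $\Ex{\min\{1,\sum_z\xi_z\}}\ge1-\prod_z(1-\Ex{\xi_z})$. So the minimum belonging to $v$ has mean at least $1-\e^{-qd_v/8}\ge qd_v/10$, where we used $qd_v\le2$. Hence $\Ex Z\ge qb/20$.

On the other hand, $Z\le\sum_{z\in Q}\sum_{v\in N}\pi_t(v,z)$. By (b), this is a sum of independent $[0,1]$-valued variables with total mean at most $qb\le2$. Therefore $\Ex{Z+Z^2}\le4qb$. Since $Z^2\le\min\{1,Z\}(Z+Z^2)$, the Cauchy--Schwarz inequality gives
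\[
f_2(q)\ge\Ex{\min\{1,Z\}}\ge\frac{\Ex Z^2}{\Ex{Z+Z^2}}\ge\frac{qb}{1600}.
\]

If $b\ge\delta$, then $qb\ge1\ge b/d_y$, and \eqref{eq:hub} follows. If $b<\delta$, then at least $b/2$ nodes $v\in N$ have $qd_v\ge1$. In that case \eqref{eq:sample} gives $f_2(q)\ge\Ex{|N\cap\mathcal B^q_t|}/d_y\ge b/(20d_y)$, and \eqref{eq:hub} follows again.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cond}]
Fix calls for which Lemma~\ref{lem:all} holds. Call round $t$ \emph{critical} for $S\subseteq V$ if $n/4\le|R_{0,t}(S)|<n/2$. Apply Lemma~\ref{lem:all} to the front $R_{0,s}(S)$. In a critical round, either $|W_t|\ge n/8$, or Lemma~\ref{lem:cut} gives $\Phi_tn/8\le2|W_t|^2+3\kappa_t(F^*_t,U^*_t)$. Since $\sqrt{\Phi_tn}\ge\log n$, in both cases
\[
\sqrt{\Phi_tn}\lesssim|W_t|+\kappa_t(F^*_t,U^*_t)/\log n .
\]
So for every $S$, the sum of $\sqrt{\Phi_t/n}$ over the rounds critical for $S$ is $O(\log n)$.

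Suppose that at least $n/2$ nodes are slow, and initialize $S$ as the set of slow nodes. At each integer time $t$, as long as $|R_{0,t}(S)|\ge n/2$, split $S$ as evenly as possible and keep a part $S'$ with $|R_{0,t}(S')|\ge n/4$. A single slow node never triggers this rule, so the split is always possible, and it happens at most $\lceil\log_2n\rceil$ times. Every round is critical for the current set. Therefore $\sum_t\sqrt{\Phi_t/n}\lesssim\log^2n$, which is a contradiction when $C$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assign each connected round to the first of the four terms that attains the maximum in $\psi$. One of the four classes contributes at least $(C/4)\log n$ to the sum. Delete all other rounds. Each remaining round has $\psi\ge1/n$, so we need to keep at most $n^2$ of them. For the first class apply Theorem~\ref{thm:PM}, and for the second apply Corollary~\ref{cor:finish}(i).

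In the remaining cases, $\sum_t\alpha_t$ or $\sum_t\sqrt{\Phi_t/n}$, respectively, is at least $(C/4)\log^2n$. Rounds of the fourth class also satisfy $\Phi_t\ge(\log^2n)/n$, since their fourth term exceeds $1/n$. Split the rounds into three consecutive blocks, each carrying at least $(C/16)\log^2n$ of the relevant sum. The calls in different blocks are independent.

Let $I$ be the set of nodes that are not slow for the middle block. By Proposition~\ref{prop:vertex} or \ref{prop:cond}, w.h.p.\ $|I|\ge n/2$. Condition on the middle block, and apply Corollary~\ref{cor:finish}(ii) to $I$ and the reflected first block. W.h.p.\ every node, and in particular the source, reaches some node of $I$ during the first block. By the definition of $I$, at least $n/20$ nodes are then informed at the end of the middle block. Corollary~\ref{cor:finish}(ii), applied to the third block, completes the proof.
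\end{proof}

\section{The Upper Bounds Are Almost Tight}\label{sec:tight}

We use two elementary facts. First, if every edge of a connected graph has an end of degree at most $D$, then its diligence is at least $1/D$. Second, in a part of the network where each node is involved in calls at total rate at most $2$, one informed node leads to at most $\e^2$ informed nodes in expectation within one time unit. We also use the standard existence of regular expanders.

\subsection{Oblivious Networks}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
We use the strings of complete bipartite graphs from \cite{PM20}. We place several in parallel and move them on a fixed schedule. Let
\[
L=\lceil\log n\rceil,\qquad D=\big\lceil\min\{1/\rho,\sqrt{\phi n}\}\big\rceil,\qquad b=\lceil\phi n/D^2\rceil,\qquad m=bD^2 .
\]
Then $\phi n\le m\le\max\{1,5\phi n\}$. A \emph{barrier} consists of $b$ disjoint strings of $L+1$ clusters of $D$ nodes, in which consecutive clusters are completely joined. It has $N=(L+1)m/D\le n/10$ nodes.

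Order the nodes with the source first, and let $T=\lfloor n/(4N)\rfloor$. In round $t<T$, the first $\lceil n/4\rceil+tN$ nodes form a star $A_t$, the next $N$ nodes form a barrier, and the rest form a star $B_t$. Join each node of a first cluster to $D$ leaves of $A_t$, and each node of a last cluster to $D$ leaves of $B_t$, using no leaf twice. From round $T-1$ on, the graph stays the same. The diligence is at least $1/(2D)\ge\rho/4$.

To bound the conductance, we route $d_v$ units of flow from each node $v$ to the center of $A_t$. There are $m$ edge-disjoint paths between the two centers, with $D$ of them through each barrier node. A barrier node sends $2$ units along each of its paths. Leaves send their flow to their own center, and the center of $B_t$ divides its $O(n)$ units evenly among the paths. Each edge carries $O(L+n/m)=O(1/\phi)$ units. For any cut, the volume of the side without the center of $A_t$ must cross the cut. So the conductance is $\Omega(\phi)$.

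Suppose that all nodes informed at time $t$ lie in $A_t$. To enter $B_t$ during round $t$, the rumor needs $L$ successive calls along a path inside the barrier. Each barrier node has total rate at most $2$ to other barrier nodes. The expected number of such chains of calls is thus at most $n2^L/L!=n^{-\omega(1)}$. By induction, w.h.p.\ $B_{T-1}$ is uninformed at time $T$. Finally, $T=\Omega(nD/(mL))$, which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
We take a product with a clique, in the spirit of the synchronous lower bound in \cite{GS12}. Let $H$ be obtained from a $3$-regular expander on $q$ nodes by replacing every edge with a path of length $\ell$. Its diameter is $\Lambda=\Omega(\ell\log q)$. If a cut of $H$ has $x$ edges, then one side contains $O(x)$ original nodes, and hence $O(\ell x)$ nodes in all. So there is $\beta=\Omega(1/\ell)$, $\beta\le1$, such that $|\partial S|\ge\beta|S|$ for every set $S$ containing at most $3/4$ of the nodes of $H$.

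Let $G$ be the Cartesian product of $H$ and $K_q$. For $S\subseteq V(G)$ with $|S|\le n/2$, let $S^+$ be the union of the copies of $K_q$ that meet $S$. Then $S^+\setminus S\subseteq\partial S$. If $|S^+\setminus S|<\beta|S|/6$, then $|S^+|\le3n/4$ and
\[
|\partial S|\ge|\partial S^+|-3|S^+\setminus S|\ge\beta|S|/2 .
\]
Thus $\alpha(G)\ge\beta/6$.

Start the rumor above one end of a diameter of $H$. Give each node the weight $q^j$, where $j$ is the distance in $H$ from its clique to that of the source. Every edge has rate at most $2/q$. So an informed node creates new informed weight at rate at most $2+3\cdot2=8$ times its own weight, and the expected informed weight at time $\tau$ is at most $\e^{8\tau}$. At time $\tau=(\Lambda\log q)/16$, a node of weight $q^\Lambda$ is therefore informed with probability at most $q^{-\Lambda/2}$.
\end{proof}

\subsection{Adaptive Networks}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
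Let $D=\lceil1/\rho\rceil+1$, and fix a set of $k_0=\lceil n^{1-\varepsilon/2}\rceil$ nodes containing the source. At each integer time, let $A$ be the union of this set and the informed nodes. Put $k=|A|$ and $m=\lceil\phi k\rceil\le2\phi k$. If $k>n/2$, keep the previous graph. Otherwise build the following one.

Put a star on $A$. Choose $\lceil m/D\rceil$ leaves as \emph{gates}, and join each gate to $D$ other leaves, all distinct and none of them a gate. This is possible since $m\le k/5$ and $D=o(k)$. Put a $2D$-regular graph of conductance $\Omega(1)$ on $B=V\setminus A$. Join $m$ distinct nodes of $B$ to one gate each, with at most $D$ per gate. The diligence is at least $1/(2D+1)=\Omega(\rho)$.

Consider a cut with $x$ edges, and let $S$ be the side without the center of the star. Each node of $S\cap A$ has a cut edge to the center, and each gate has $D$ private paths of length two to the center. Hence $\vol(S\cap A)=O(x)$. If $|S\cap B|\le|B|/2$, then also $\vol(S\cap B)=O(x)$. Otherwise $\vol(B\setminus S)=O(x)$. There are $m$ edge-disjoint paths from the center to distinct nodes of $B$, and each contains a cut edge or ends in $B\setminus S$. So in this case $m=O(x)$, and $\vol(\overline S)=O(k+x)=O(x/\phi)$. The conductance is therefore $\Omega(\phi)$.

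Calls between $A$ and $B$ have total rate at most $2m/D\le4\phi\rho k$. Inside $B$, every node has total rate at most $2$. So $k$ grows in one round by at most $4\e^2\phi\rho k\le30\phi\rho k$ in expectation. Stop the process when $k>n/2$. After $\lfloor\varepsilon\log n/(120\phi\rho)\rfloor$ rounds we have $\Ex k\le k_0n^{\varepsilon/4}=o(n)$, so with probability $1-o(1)$ at least half of the nodes are still uninformed.
\end{proof}

\section{Asynchronous versus Synchronous in Oblivious Networks}\label{sec:sync}

In the synchronous algorithm, every node makes one call per round, and only the nodes informed before a round can pass on the rumor in it.

\begin{proof}[Proof of Theorem~\ref{thm:sync}]
Let $d=\lfloor n^{1/5}\rfloor$, and fix a $4$-regular expander on $V$. In each round, choose a uniform set of $d$ \emph{hubs}, independently of everything else, and join the hubs to all nodes for that round. Every graph has vertex expansion $\Omega(1)$ and minimum degree at least $d$.

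Call a round \emph{bad} if one of its hubs is informed when it begins. If $k$ nodes are informed, the next round is bad with probability at most $dk/n$. In a round that is not bad, each newly informed node is a hub or receives the rumor along an expander edge. The expected number of such nodes is at most $d+8k/d$.

Let $k_t$ be the number of informed nodes after $t$ rounds if none of them was bad, and let $k_t=0$ otherwise. Then $\Ex{k_{t+1}}\le(1+8/d)\Ex{k_t}+d$, so $\Ex{k_t}=O(d^2)$ for $t\le d$. The probability that one of the first $d$ rounds is bad, or that $k_d=n$, is thus $O(d^4/n)=o(1)$. By averaging, the same bound holds for some fixed sequence of hub sets.
\end{proof}

On this network the asynchronous algorithm has spread time $O(\log^2n)$, by Corollary~\ref{cor:main}(ii).

\end{document}
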